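\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\asym}{asym}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{The Number and Structure of Sparse Sets\\ with More Sums Than Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite set $A$ of integers is called MSTD if $\abs{A+A}>\abs{A-A}$. We show that when $k\to\infty$ and $k=o(\sqrt n)$, a uniformly random $k$-element subset of $\{0,1,\dots,n\}$ is MSTD with probability $(k^2/n)^{(1/\sqrt2+o(1))k}$. For larger $k=o(n)$ the probability is $e^{-\Theta(n/k)}$. We also count MSTD sets with no ambient interval. Among the $k^{(2+o(1))k}$ Freiman isomorphism classes of $k$-element sets, $k^{(2-1/\sqrt2+o(1))k}$ are MSTD. This is a sharp, coordinate-free form of Nathanson's prediction that MSTD sets are rare when counted correctly. The constant comes from an extremal theorem: the largest dimension of a $k$-element MSTD set is $(1-1/\sqrt2+o(1))k$.

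We also describe a typical sparse MSTD set, in response to a question of Zhao. It consists of a core of about $k/\sqrt2$ elements, which has almost all its sums distinct but only $o(k^2)$ differences, together with generic points.

The results for $k=o(\sqrt n)$, for classes and for dimension extend to sets with $\abs{A+A}>\lambda\abs{A-A}$, for any fixed $\lambda\ge1$.
\end{abstract}

\section{Introduction} \label{sec:intro}

For a finite set $A$ of integers, write
\[
A+A=\{x+y : x,y\in A\}, \qquad A-A=\{x-y : x,y\in A\}.
\]
A generic set has about twice as many differences as sums. A \emph{symmetric} set, meaning one with $A=c-A$ for some $c$, has equally many. Sets with $\abs{A+A}>\abs{A-A}$, such as Conway's $\{0,2,3,4,7,11,12,14\}$, are called \emph{MSTD} (more sums than differences). Nathanson \cite{Na1} predicted that ``with the right way of counting'' the vast majority of sets have more differences than sums.

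For dense sets the situation is well understood. Martin and O'Bryant \cite{MO} found that a positive proportion of all subsets of $\{0,1,\dots,n\}$ are MSTD. Zhao \cite{Zhao} proved that this proportion converges. He also showed that a typical MSTD subset owes the property to a few elements near $0$ and $n$, the rest being essentially random. For recent work on other dense models, on explicit families and on extremal ratios, see \cite{HDM}, \cite{Khan} and \cite{LL}.

Much less is known about sparse sets. Hegarty and Miller \cite{HM} (see also Schlage-Puchta \cite{SP}) showed that if each element is kept with probability $p$, where $p\to0$ and $pn\to\infty$, then the resulting set has more differences than sums with probability tending to $1$. This describes the typical sparse set, but it does not count or describe the exceptions. Zhao \cite[Sec.~6]{Zhao} asked whether his structure theorem has an analogue when the density is not constant. We take up three questions.
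\begin{enumerate}
\item How many $k$-element subsets of $\{0,1,\dots,n\}$ are MSTD when $k=o(n)$?
\item How many essentially different MSTD sets of size $k$ are there?
\item What does a typical sparse MSTD set look like?
\end{enumerate}

Let $\rho_{n,k}$ denote the proportion of MSTD sets among the $k$-element subsets of $\{0,1,\dots,n\}$.

\begin{theorem} \label{thm:main}
Let $k\to\infty$ with $k=o(n)$.
\begin{enumerate}
\item[(a)] If $k=o(\sqrt n)$, then $\displaystyle \rho_{n,k}=\left(\frac{k^2}{n}\right)^{(1/\sqrt2+o(1))k}$.
\item[(b)] If $k=\Omega(\sqrt n)$, then $\rho_{n,k}=e^{-\Theta(n/k)}$.
\end{enumerate}
\end{theorem}

Part (a) is the main result. It holds however slowly or quickly $n/k^2$ grows. Part (b) gives only the order of $\log\rho_{n,k}$, and its proof uses standard concentration inequalities.

For the second question, recall that a map $\varphi$ on $A$ is a \emph{Freiman homomorphism} if $x+y=z+w$ implies $\varphi(x)+\varphi(y)=\varphi(z)+\varphi(w)$. It is a \emph{Freiman isomorphism} if it is a bijection whose inverse has the same property. Isomorphic sets have the same numbers of sums and of differences (see \cite{Na3}), so counting isomorphism classes is a way of counting that needs neither an interval nor a density. Konyagin and Lev \cite{KL} proved that the $k$-element sets of integers fall into $k^{(2+o(1))k}$ classes.

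\begin{theorem} \label{thm:classes}
The $k$-element MSTD sets fall into $k^{(2-1/\sqrt2+o(1))k}$ Freiman isomorphism classes.
\end{theorem}

The same estimate holds for sets with $\abs{A+A}\ge\abs{A-A}$. So Nathanson's prediction is true for this way of counting, and the proportion of exceptions is $k^{-(1/\sqrt2+o(1))k}$.

The constant $1/\sqrt2$ has a geometric source. The \emph{Freiman dimension} $\dim A$ is the largest affine dimension of a subset of a real vector space that is isomorphic to $A$.

\begin{theorem} \label{thm:dim}
The largest Freiman dimension of a $k$-element MSTD set is $(1-1/\sqrt2+o(1))k$.
\end{theorem}

Our answer to the third question is quite unlike the dense picture. Endpoints play no role, and a fixed fraction of the elements must cooperate. We call the two parts below the \emph{core} and the \emph{dust}.

\begin{theorem} \label{thm:structure}
Fix $\eps>0$, and let $k\to\infty$ with $k=o(\sqrt n)$. Let $\mathcal F$ be any family that contains, for each $j$, at most a $(k^2/n)^{\eps k}$ fraction of the $j$-element subsets of $\{0,1,\dots,n\}$. With probability $1-o(1)$, a uniformly random $k$-element MSTD set $A\subseteq\{0,1,\dots,n\}$ has a partition $A=C\cup D$ such that
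\begin{enumerate}
\item[(a)] $\abs C$ is within $\eps k$ of $k/\sqrt2$, and $\abs{C-C}\le\eps k^2$;
\item[(b)] $\abs{A+A}\ge(\frac12-\eps)k^2$, and for all but $\eps k^2$ pairs $(x,y)\in D\times A$, the difference $x-y$ has only one representation in $A-A$;
\item[(c)] $D\notin\mathcal F$.
\end{enumerate}
A partition satisfying (a) and (b) also exists for all but an $o(1)$ fraction of the Freiman isomorphism classes of $k$-element MSTD sets.
\end{theorem}

Part (c) says that the dust is unrestricted on the exponential scale of Theorem \ref{thm:main}. It plays the role of the middle elements in \cite{Zhao}.

We prove these results in a more general form. Fix $\lambda\ge1$, and put
\[
\theta=\theta_\lambda=\sqrt{1-\frac1{2\lambda}}.
\]
Call $A$ \emph{$\lambda$-dominant} if it is not symmetric and $\abs{A+A}\ge\lambda\abs{A-A}$. Every set with $\abs{A+A}>\lambda\abs{A-A}$ is $\lambda$-dominant.

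\begin{theorem} \label{thm:gen}
With $\theta$ in place of $1/\sqrt2$, Theorems \ref{thm:main}(a), \ref{thm:classes}, \ref{thm:dim} and \ref{thm:structure} hold for the sets with $\abs{A+A}>\lambda\abs{A-A}$, and also for the $\lambda$-dominant sets.
\end{theorem}

Symmetric sets must be excluded, since their dimension can be as large as $\floor{k/2}$. Comparing them with the $1$-dominant sets reveals a phase transition.

\begin{corollary} \label{cor:transition}
Fix $\gamma>2$, and let $k\to\infty$ with $n=k^{\gamma+o(1)}$. Choose $A$ uniformly among the $k$-element subsets of $\{0,1,\dots,n\}$ with $\abs{A+A}\ge\abs{A-A}$. The probability that $A$ is symmetric tends to $0$ if $\gamma<3+\sqrt2$, and to $1$ if $\gamma>3+\sqrt2$.
\end{corollary}

Several ingredients have precedents. Counting sets through Freiman dimension and a small random sample goes back to Green \cite{Green}. It was developed for sets with small sumset in \cite{GM, CDM}, and the lower bound in \cite{CDM} also adds arbitrary points to a structured set. A bound on $\abs{A+A}$ is of no use to us, since our typical sets have nearly the largest possible sumset. The bound on $\abs{A-A}$ alone is not enough either, since symmetric sets satisfy it too. Sets with almost all sums distinct and few differences, which serve as our cores, were first constructed by Ruzsa \cite{Ruzsa}. The main new steps are a decomposition of an arbitrary set into components, a sharp inequality comparing sums with differences across components, and an exact argument for nearly symmetric sets.

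Section \ref{sec:free} introduces free components and counts the sets with a given number of them. Section \ref{sec:dominant} bounds this number for dominant sets and treats nearly symmetric sets. Section \ref{sec:proportion} gives the matching construction and deduces the counting and dimension theorems. Section \ref{sec:structure} proves the structure theorem, which completes the proof of Theorem \ref{thm:gen}. Section \ref{sec:dense} proves Theorem \ref{thm:main}(b), and Section \ref{sec:conclusion} lists some open questions.

\section{Counting sets by their free components} \label{sec:free}

We begin with the idea. Suppose that we describe a set one element at a time. An element that satisfies many additive relations can be recovered from a small sample of the set, and has only $O(k^2)$ possible values instead of $n$. The exception is an element whose relations all pass through a few partners, as happens for a pair $\{t,c-t\}$ in a symmetric set. We group such partners into components. Each component then costs at most one free choice.

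We write $[a,b]$ for the set of integers from $a$ to $b$. We use the standard fact \cite[Sec.~5.5]{TV} that the Freiman homomorphisms $A\to\QQ$ form a vector space of dimension $d+1$, where $d=\dim A$, and that $A$ is isomorphic to a set that affinely spans $\QQ^d$. We often use
\begin{equation} \label{eq:binom}
\frac1{j!}\le \frac{e^k}{k^j}, \qquad \binom Nj\le e^k\left(\frac Nk\right)^j .
\end{equation}

\subsection{Free components}

Fix $0<\eta\le1/100$, and let $A$ be a set of $k$ integers. Let $r_\pm(t)$ be the number of pairs $(x,y)\in A^2$ with $x\pm y=t$. Call $t$ a \emph{popular sum} if $r_+(t)\ge\eta^6k$, and a \emph{popular difference} if $r_-(t)\ge\eta^6k$. There are at most $\eta^{-6}k$ of each, and $0$ is a popular difference. Write $x\sim y$ if $x-y$ is a popular difference.

Define a signed multigraph on $A$ as follows. Join distinct $x,y$ by a \emph{positive edge} if $x\sim y$. Join $x,y$ by a \emph{negative edge} (a loop if $x=y$) if $x+y$ is a popular sum. By a \emph{component} of $A$ we mean a connected component of this graph.

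A \emph{quadruple} is a solution $(x,y,z,w)\in A^4$ of $x+y=z+w$. It is \emph{rare} if none of the following holds:
\begin{equation} \label{eq:cases}
\text{(i) $xy$ and $zw$ are negative edges;}\qquad
\text{(ii) $x\sim z$ and $y\sim w$;}\qquad
\text{(iii) $x\sim w$ and $y\sim z$.}
\end{equation}
In each case the two conditions are equivalent to each other. Rareness is preserved by the symmetries of the equation. Call $x$ \emph{anchored} if it is the first entry of at least $\eta k$ rare quadruples. Any other position would give the same notion.

\begin{definition}
A component $M$ is \emph{consistent} if it has a partition $M=U\cup V$, with $V$ possibly empty, such that positive edges stay within a part and negative edges go between the parts. It is \emph{free} if it is consistent, contains no anchored element, and has $\abs M\le\eta k$. Let $f(A)$ be the number of free components, and let $g(A)$ be the number of those with just one element.
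\end{definition}

Consistency is Harary's notion of balance for signed graphs \cite{Harary}.

\subsection{A small sample}

In the rest of this section $k$ is large in terms of $\eta$.

\begin{lemma} \label{lem:sample}
There is a set $Z\subseteq A$ with $\abs Z\le4\eta k$ such that
\begin{enumerate}
\item[(a)] every popular sum (respectively, difference) is a sum (respectively, difference) of two elements of $Z$ in at least $\eta^9k$ ways;
\item[(b)] every anchored $x\notin Z$ equals $z+w-y$ for at least $\eta^9k$ triples $(y,z,w)\in Z^3$;
\item[(c)] $Z$ meets every component with more than $\eta k$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $Z_0$ by keeping each element of $A$ independently with probability $\eta$. A popular sum or difference has at least $\eta^6k/2$ pairwise disjoint representations, and each lies in $Z_0$ with probability at least $\eta^2$. By Chernoff's inequality and a union bound, $Z_0$ satisfies (a) with probability $1-o(1)$.

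Let $x$ be anchored, and let $N_x$ count the rare quadruples $(x,y,z,w)$ with $y,z,w\in Z_0$. Then $\mu=\EE N_x\ge\eta^4k$. By rareness, a given element occupies a given one of the last three positions in at most $\eta^6k$ of the rare quadruples starting with $x$. So the variance of $N_x$ is at most $9\eta^6k\mu$, and
\[
\PP(N_x<\eta^9k)\le\PP(N_x<\mu/2)\le 36\eta^6k/\mu\le\eta.
\]
Let $Z_1$ be the set of anchored $x$ with $N_x<\eta^9k$. Then $\EE\abs{Z_0\cup Z_1}\le2\eta k$, so there is an outcome in which (a) holds and $\abs{Z_0\cup Z_1}\le3\eta k$. Obtain $Z$ from $Z_0\cup Z_1$ by adding one element from each of the at most $1/\eta$ components in (c).
\end{proof}

\begin{corollary} \label{cor:dim}
We have $\dim A\le f(A)+4\eta k$.
\end{corollary}

\begin{proof}
Let $\varphi\colon A\to\QQ$ be a Freiman homomorphism that vanishes on $Z$ and on one chosen element of each free component. It suffices to show that $\varphi=0$. By (b), it vanishes on anchored elements. By (a), it takes equal values at the ends of a positive edge and opposite values at the ends of a negative edge. So $\abs\varphi$ is constant on each component. If this constant were nonzero, the sign of $\varphi$ would show that the component is consistent. Having no anchored element and missing $Z$, the component would be free, a contradiction.
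\end{proof}

\subsection{Sets with few free components}

In order to handle intervals and isomorphism classes together, we count approximate copies.

\begin{definition}
A \emph{sketch} of $A$ modulo $n$ is the image of an injective map $\phi\colon A\to\ZZ/n\ZZ$ such that $\phi(x)+\phi(y)-\phi(z)-\phi(w)\in\{-1,0,1\}$ for every quadruple $(x,y,z,w)$.
\end{definition}

In particular, a subset of $[0,n-1]$, reduced modulo $n$, is a sketch of itself.

\begin{proposition} \label{prop:count}
Let $n\ge k^2$ and $\sigma\ge0$. At most
\[
e^{O(k)}\,k^k\,(n/k^2)^{(\sigma+4\eta)k}
\]
subsets of $\ZZ/n\ZZ$ are sketches of $k$-element sets with $f(A)\le\sigma k$. The implied constant depends only on $\eta$.
\end{proposition}

\begin{proof}
Let $\phi(A)$ be such a sketch, and take $Z$ from Lemma \ref{lem:sample}. Let $P_1$ be the set of residues that lie within $1$ of at least $\eta^9k$ of the expressions $z\pm w$ with $z,w\in\phi(Z)$. Define $P_2$ in the same way using the expressions $z+w-y$. These sets depend only on $\phi(Z)$, and $\abs{P_1}\le6\eta^{-9}k$ and $\abs{P_2}\le3\eta^{-9}k^2$. Label a directed edge $xy$ by its sign together with $\phi(x)-\phi(y)$ if it is positive, or $\phi(x)+\phi(y)$ if it is negative. By Lemma \ref{lem:sample}, these residues lie in $P_1$, and $\phi(x)\in P_2$ for every anchored $x\notin Z$.

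We choose three kinds of roots. Let $R_1$ consist of $Z$ and one element from each free component that misses $Z$. Let $R_2$ consist of one anchored element from each component that misses $R_1$ and has such an element. Let $R_3$ consist of one element from each component that still has no root. These last components are not consistent. Put $r_i=\abs{R_i}$, so that $r_1\le(\sigma+4\eta)k$. Take a spanning forest in which every tree contains exactly one root, and record the following.
\begin{enumerate}
\item The numbers $r_i$, the set $\phi(R_1)$, and its subset $\phi(Z)$. By \eqref{eq:binom}, for given $r_i$ there are at most $e^{O(k)}(n/k)^{r_1}$ choices.
\item The set $\phi(R_2)\subseteq P_2$. There are at most $e^{O(k)}k^{r_2}$ choices.
\item The shape of the forest as an ordered list of plane rooted trees. We list the trees rooted in $R_1$, then $R_2$, then $R_3$, each group in increasing order of the images of the roots. There are at most $4^k$ choices.
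\item The labels of the $k-r_1-r_2-r_3$ forest edges, with $O(k)$ choices each.
\item One more labelled edge for each tree rooted in $R_3$, chosen as follows. If $x$ is the root, the forest labels express the image of each vertex as $\pm\phi(x)$ plus a known residue. Since the component is not consistent, some edge violates the partition given by these signs. Its label determines $2\phi(x)$. We record its position, its label, and which of the at most two possible values $\phi(x)$ takes. For a tree with $m$ vertices there are $O(m^2k)$ choices, so there are at most $e^{O(k)}k^{r_3}$ in all.
\end{enumerate}
These data determine $\phi(A)$. For given $r_i$ their number is at most $e^{O(k)}(n/k)^{r_1}k^{k-r_1}=e^{O(k)}k^k(n/k^2)^{r_1}$. Summing over the $r_i$ completes the proof.
\end{proof}

\section{The free components of a dominant set} \label{sec:dominant}

Here is why one should expect $f(A)\le(1-\theta+o(1))k$. Suppose that $A$ consists of a core of $\tau k$ elements and of generic points. The generic points create about $(1-\tau^2)k^2$ differences, while there are at most about $k^2/2$ sums. Dominance forces $\lambda(1-\tau^2)\le1/2$, that is, $\tau\ge\theta$.

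We must show that nothing is gained by replacing generic points with larger free components, of arbitrary and varying shapes. We bound the contribution of one component and then add up. This works unless $\lambda=1$ and $A$ is close to symmetric. In that case the numbers of sums and differences can agree to leading order, and we need an exact argument.

The \emph{asymmetry} of a finite set $B$ is $\asym(B)=\min_c\abs{B\setminus(c-B)}$. It equals $\abs B$ minus the largest number of representations of an element of $B+B$. So it is invariant under Freiman isomorphism, and it changes by at most $1$ when an element is removed. Call a $k$-element set $A$ \emph{nearly symmetric} if $\asym(A)\le k/200$. If $S=B\cap(c-B)$, then $B+S\subseteq c+B-B$. Hence
\begin{equation} \label{eq:asym}
\abs{B+B}\le\abs{B-B}+\binom{\asym(B)+1}2 .
\end{equation}

\subsection{The contribution of one component}

For $x,y\in A$ and $X,Y\subseteq A$, define
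\[
q(x,y)=\frac2{r_+(x+y)}-\frac{2\lambda}{r_-(x-y)}, \qquad q(X,Y)=\sum_{x\in X}\sum_{y\in Y}q(x,y).
\]
The function $q$ is symmetric, $-2\lambda\le q(x,y)\le2$, and $q(x,y)\le1$ when $x\ne y$. Moreover,
\[
q(A,A)=2\abs{A+A}-2\lambda\abs{A-A}.
\]

\begin{lemma} \label{lem:local}
Let $M$ be a free component with $m$ elements, and let $B$ be a union of components. Then
\[
q(M,B)\le O_\lambda(\eta mk)+
\begin{cases}
(m-4\lambda)\abs B & \text{if } m\ge2\lambda+2,\\
-(2\lambda-2)\abs B & \text{if } 4\le m<2\lambda+2,\\
-(2\lambda-1)\abs B & \text{if $m\le3$ and $M$ has no negative edge},\\
-(2\lambda-2)\abs B-\lambda(4-m)\asym(B) & \text{if $m\le3$ and $M$ has a negative edge}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Removing $M$ from $B$ changes each side by $O_\lambda(m^2)=O_\lambda(\eta mk)$, so assume that $M\cap B=\emptyset$. Let $M=U\cup V$ be the partition from the definition of consistency, with $U\ne\emptyset$, and put
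\[
E=(U-B)\cup(B-V), \qquad \Delta=\abs E-\abs B\ge0.
\]
We first show that
\begin{equation} \label{eq:local}
q(M,B)\le\abs{M+B}-2\lambda\abs B-2\lambda\Delta+2\lambda\eta mk .
\end{equation}
Each pair $(x,y)\in M\times B$ gives two representations of $x+y$. So the terms $2/r_+(x+y)$ add up to at most $\abs{M+B}$.

Now let $d\in E$, and let $d=x-y$ be any representation with $x,y\in A$. If $d=u-b$ with $u\in U$ and $b\in B$, consider the quadruple $(u,y,b,x)$. Case (i) of \eqref{eq:cases} gives $(x,y)\in B\times V$, case (ii) is impossible, and case (iii) gives $(x,y)\in U\times B$. If instead $d=b-v$ with $v\in V$, the quadruple $(v,x,b,y)$ leads to the same two possibilities. At most $\eta mk$ rare quadruples start in $M$, and each arises in this way from at most one $d$. So for all but $\eta mk$ elements $d\in E$, every representation of $d$ lies in $(U\times B)\cup(B\times V)$. Since $r_-$ is even,
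\[
\sum_{x\in M}\sum_{y\in B}\frac1{r_-(x-y)}=\sum_{(x,y)\in(U\times B)\cup(B\times V)}\frac1{r_-(x-y)}\ge\abs E-\eta mk.
\]
This proves \eqref{eq:local}.

For $u,u'\in U$ we have $\abs{(u+B)\cup(u'+B)}=\abs{(u-B)\cup(u'-B)}\le\abs E$. Likewise $\abs{(v+B)\cup(v'+B)}\le\abs E$ for $v,v'\in V$. Thus, within each part, every translate of $B$ after the first adds at most $\Delta'=\min(\Delta,\abs B)$ elements to $M+B$. It follows that
\begin{align}
\abs{M+B}&\le\abs B+(m-1)\Delta' &&\text{if } V=\emptyset, \label{eq:onepart}\\
\abs{M+B}&\le2\abs B+(m-2)\Delta' &&\text{whenever } m\ge2. \label{eq:twoparts}
\end{align}
Ignoring the error term, \eqref{eq:local} and \eqref{eq:twoparts} give $q(M,B)\le(2-2\lambda)\abs B+(m-2-2\lambda)\Delta'$. As $0\le\Delta'\le\abs B$, the first two cases follow. The third follows from \eqref{eq:onepart}, because $m-1\le2\lambda$. In the last case $m\in\{2,3\}$, and there are $u\in U$ and $v\in V$. Then
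\[
\Delta\ge\abs{(u+v-B)\cup B}-\abs B\ge\asym(B).
\]
By \eqref{eq:twoparts} we get the bound $(2-2\lambda)\abs B-(2\lambda+2-m)\Delta$, and $2\lambda+2-m\ge\lambda(4-m)$.
\end{proof}

\subsection{Adding up the contributions}

\begin{proposition} \label{prop:key}
For every $\lambda\ge1$ and $\eps>0$ there is $0<\delta\le\min(\eps,1/100)$ such that the following holds whenever $\eta\le\delta$ and $k\ge\eta^{-7}$. Let $A$ be a $\lambda$-dominant set of size $k$. If $\lambda=1$, assume that $A$ is not nearly symmetric. Then either $f(A)<(1-\theta-\delta)k$, or
\begin{equation} \label{eq:typical}
(1-\theta-\eps)k\le g(A)\le f(A)\le(1-\theta+\eps)k .
\end{equation}
\end{proposition}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\delta\to0$. Call a free component with $m$ elements \emph{light} if $m<2\lambda+2$, and \emph{heavy} otherwise. Let $L$ be the union of the light components, let $G\subseteq L$ be the union of the one-element free components, and let $B=A\setminus L$. After passing to a subsequence, the following quantities, divided by $k$, have limits, which we name as shown:
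\begin{center}
\begin{tabular}{ll}
$b$, $\alpha$, $g$ & $\abs B$, $\asym(B)$, $\abs G$;\\
$f_L$, $f_H$ & the numbers of light and of heavy components;\\
$f_0$ & the number of free components with $m\le3$ and no negative edge;\\
$s$ & the sum of $4-m$ over free components with $m\le3$ and a negative edge.
\end{tabular}
\end{center}
We may also assume that $Q(X,Y)=\lim q(X,Y)/k^2$ exists whenever $X$ and $Y$ are unions of some of $G$, $L\setminus G$ and $B$. We know that $Q(A,A)\ge0$ and that $f=f_L+f_H\ge1-\theta$. We will show that $f=g=1-\theta$, which contradicts the failure of \eqref{eq:typical}.

\medskip\noindent\textbf{Step 1: the light components.}
The errors in Lemma \ref{lem:local}, summed over all free components, are $o(k^2)$. Put $\kappa=(2\lambda-2)f_L+f_0$. Summing the lemma over the light components gives
\begin{equation} \label{eq:LB}
Q(L,B)\le-\kappa b-\lambda s\alpha .
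\end{equation}
The components counted by $s$ have $m\ge4-m$, so $\lim\abs{L\setminus G}/k\ge s$. In particular $b\le1-g-s$. Now write $Q(L,L)=Q(G,G)+2Q(G,L\setminus G)+Q(L\setminus G,L\setminus G)$. By the lemma the last term is at most $0$, and
\begin{equation} \label{eq:LL}
Q(L,L)\le-(2\lambda-1)(g^2+2gs).
\end{equation}
We also have
\begin{equation} \label{eq:kappa}
2\kappa\ge4\lambda f_L-(1-b)-g-s,
\end{equation}
as one checks component by component. A component counted by $f_0$ contributes $4\lambda-2$ to the left side and at most $4\lambda-2$ to the right. Any other light component contributes $4\lambda-4$ to the left side and at most $4\lambda-4$ to the right.

\medskip\noindent\textbf{Step 2: two bounds for the rest.}
Apply Lemma \ref{lem:local} to the heavy components, and use $q(\{x\},B)\le\abs B+1$ for the other elements of $B$. This gives
\begin{equation} \label{eq:BB1}
Q(B,B)\le b(b-4\lambda f_H).
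\end{equation}
Next let $d=x-y$, with $x,y\in B$, be a difference that is not popular. Suppose that also $d=x'-y'$ with $(x',y')\in A^2\setminus B^2$. Since $B$ is a union of components, none of the cases in \eqref{eq:cases} applies to $(x,y',y,x')$. So this is a rare quadruple with its second or fourth entry in $L$, and there are at most $2\eta k^2$ of those. Hence all but $\eta^{-6}k+2\eta k^2=o(k^2)$ elements of $B-B$ have all their representations in $B^2$. Therefore $q(B,B)\le2\abs{B+B}-2\lambda\abs{B-B}+o(k^2)$, and \eqref{eq:asym} gives
\begin{equation} \label{eq:BB2}
Q(B,B)\le\alpha^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: $\alpha>0$.}
Suppose that $\alpha=0$. By \eqref{eq:LB} and \eqref{eq:BB2},
\[
0\le Q(A,A)=Q(L,A)+Q(L,B)+Q(B,B)\le Q(L,A).
\]
Apply Lemma \ref{lem:local} with $A$ as the union of components. If $\lambda>1$, it gives $Q(L,A)\le-(2\lambda-2)f_L$. If $\lambda=1$, it gives $Q(L,A)\le-f_0-s/200$, and in this case $f_L\le f_0+s$. Either way $f_L=0$. Light components have bounded size, so $b=1$ and $Q(B,B)=Q(A,A)\ge0$. Now \eqref{eq:BB1} gives $f\le1/(4\lambda)<1-\theta$, a contradiction.

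\medskip\noindent\textbf{Step 4: optimization.}
We use the inequality $0\le Q(B,B)+2Q(L,B)+Q(L,L)$ twice. With \eqref{eq:LB}, \eqref{eq:LL} and \eqref{eq:BB2}, it gives $0\le\alpha^2-2\lambda s\alpha$, so $\alpha\ge2\lambda s$. With \eqref{eq:LB}--\eqref{eq:BB1}, it then gives
\begin{align*}
0&\le b(1+g+s-4\lambda f)-4\lambda^2s^2-(2\lambda-1)(g^2+2gs)\\
&\le b(1+g+s-4\lambda f)-(2\lambda-1)(g+s)^2-3s^2 .
\end{align*}
Put $t=1-g-s$, so that $0<\alpha\le b\le t\le1$. Dividing by $b$ and using $2\lambda-1=2\lambda\theta^2$, we obtain
\[
4\lambda f\le2-t-(2\lambda-1)\frac{(1-t)^2}t-3s^2=4\lambda(1-\theta)-\frac{2\lambda(t-\theta)^2}t-3s^2 .
\]
Since $f\ge1-\theta$, this forces $f=1-\theta$, $t=\theta$ and $s=0$. Hence $g=1-\theta$ as well.
\end{proof}

\subsection{Nearly symmetric sets}

Many known MSTD sets are made by adding one element to a symmetric set \cite{Na2}. A symmetric set can have dimension about $k/2$. The next lemma shows that half of this is lost as soon as the symmetry is broken.

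\begin{lemma} \label{lem:nearsym}
Every $1$-dominant set $A$ of size $k$ satisfies $\dim A\le k/4+2\asym(A)$.
\end{lemma}

\begin{proof}
Let $d=\dim A$ and $m=\asym(A)\ge1$. Replace $A$ by an isomorphic set that affinely spans $\QQ^d$. Translate it so that $S=A\cap(-A)$ and $X=A\setminus S$ satisfy $\abs X=m$. The sets $S$, $X$ and $-X$ are pairwise disjoint. Let $N=(S+X)\setminus(S+S)$. Since $S=-S$,
\[
\abs{S+S}+\abs{N\cup(-N)}\le\abs{A-A}\le\abs{A+A}\le\abs{S+S}+\abs N+m^2 .
\]
Thus $\abs{N\setminus(-N)}\le m^2$.

Let $W$ be the linear span of $X$. Call $t\in S\setminus W$ \emph{solitary} if $S\cap(t+W)=\{t\}$. In that case $-t$ is solitary too. Also $t+X$ is disjoint from $-(S+X)=S-X$, because $t+x=t'-x'$ would force $t'=t$ and $x=-x'$. So if $t+X$ misses $S+S$, it supplies $m$ elements of $N\setminus(-N)$. The sets $t+X$ are disjoint for different solitary $t$, so this happens for at most $m$ of them.

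Let $T=\{\pm t_1,\dots,\pm t_\ell\}$, with $\abs T=2\ell$, be the set of solitary $t$ for which both $t+X$ and $-t+X$ meet $S+S$. Let $W'$ be the span of $A\setminus T$. The elements of $S\setminus W$ that are not solitary fall into groups $S\cap(\pm t+W)$, each of size at least four. Hence
\[
\dim W'\le m+m+\frac{k-2\ell}4 .
\]
It remains to show that $\QQ^d/W'$, which is spanned by $t_1,\dots,t_\ell$, has dimension at most $\ell/2$.

For each $t\in T$ choose $a,b\in S$ with $t+a+b\in-X$. Replace each of the three terms by the unit vector $\pm e_i$ if it equals $\pm t_i$, and by $0$ if it is not in $T$. The resulting sum $v_t\in\ZZ^\ell$ has $\ell_1$-norm at most $3$, and it is a linear relation among the $t_i$ modulo $W'$. No two of $t,a,b$ add up to zero, since the third would then lie in $S\cap(-X)$. We note two properties.
\begin{enumerate}
\item[(P1)] The $i$th coordinate is positive in $v_{t_i}$ and negative in $v_{-t_i}$.
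\item[(P2)] If $v_t$ has three nonzero coordinates, then no $v_{t'}$ equals $-v_t$. Otherwise $t+a+b$ would lie in both $-X$ and $X$.
\end{enumerate}

Consider the hypergraph on $[1,\ell]$ whose edges are the supports of the $v_t$. It suffices to show that in a connected component with $\nu$ vertices, the vectors have rank at least $\nu/2$. Choose vectors one at a time until their edges cover the component, so that each edge after the first contains both an old and a new vertex. Suppose that $j$ vectors are chosen. They are linearly independent, and $\nu\le2j+1$. So we are done unless $\nu=2j+1$ and the chosen vectors span all the vectors of the component.

In that case every chosen edge has three vertices, and each one after the first has two new vertices. Any $i\ge1$ of the chosen edges then cover at least $2i+1$ vertices using $3i$ incidences, so they cover at least $i+2$ vertices exactly once. A combination of the chosen vectors with $i$ nonzero coefficients therefore has at least $i+2$ nonzero coordinates. It follows that every $v_t$ in the component is, up to sign, a chosen vector, and by (P2) the sign is positive. At a vertex that lies in just one chosen edge, this contradicts (P1).
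\end{proof}

In particular, a nearly symmetric $1$-dominant set has dimension at most $0.26k$. The constants $0.26$ here and $0.27$ below matter only in that they are less than $1-1/\sqrt2=0.2928\ldots$.

\begin{lemma} \label{lem:nearsymcount}
For large $k$, each of the following is at most $e^{O(k)}k^k(n/k^2)^{0.27k}$:
\begin{enumerate}
\item[(a)] the number of sketches modulo $n$ of nearly symmetric $k$-element sets, when $k^2\le n\le k^4$;
\item[(b)] the number of nearly symmetric $1$-dominant $k$-element subsets of $[0,n-1]$, when $n\ge k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nearly symmetric set consists of $h$ disjoint pairs $\{t_i,c-t_i\}$ and $k-2h\le k/200+1$ further elements $x_j$. We may fix $h$. Put $N=k-h+1\le0.51k$.

A sketch is determined by the set of images of the $t_i$ and $x_j$, the subset coming from the $t_i$, the sum of the images of one pair, and an error in $\{-1,0,1\}$ for each other pair. So there are at most $e^{O(k)}(n/k)^N$ sketches. For $k^2\le n\le k^4$ we have $(n/k)^{0.51}\le k\,(n/k^2)^{0.27}$. This proves (a), and also (b) for $n\le k^4$.

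Now let $n>k^4$. Regard $c$, the $t_i$ and the $x_j$ as $N$ unknowns. Each quadruple of $A$ is a linear equation in these unknowns, taken from a fixed list of $k^4$ equations. The common solutions correspond to the Freiman homomorphisms $A\to\QQ$. They form a space of dimension $d=\dim A+1\le0.26k+1$, by Lemma \ref{lem:nearsym}. This space is cut out by $N-d$ equations from the list, and it has at most $(2n)^d$ points in $[0,2n-1]^N$. Each $A$ gives at least $h!$ such points, one for each ordering of its pairs. So for fixed $d$ the number of sets is at most
\[
\frac1{h!}\binom{k^4}{N-d}(2n)^d\le e^{O(k)}k^{3N-h}(n/k^3)^d .
\]
Here $3N-h=k+2(k-2h)+3\le1.01k+5$, and $k^{0.01k}\le(n/k^2)^{0.005k}$. Summing over $d$ gives (b).
\end{proof}

\section{The proportion of sparse MSTD sets} \label{sec:proportion}

From now on we prove upper bounds for $\lambda$-dominant sets and lower bounds for sets with $\abs{A+A}>\lambda\abs{A-A}$. This covers both versions of Theorem \ref{thm:gen}.

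\subsection{Many sets with a core and dust}

We need cores with the property found by Ruzsa \cite{Ruzsa}, and we need $e^{-O(h)}h^h$ of them of each size $h$. We obtain them by sampling from a tensor power. The input is a calculation of Abbe, Li and Madiman \cite[Sec.~2.1]{ALM}. If $X$ and $X'$ are independent and uniform on $\{0,2,3,4,7,11,12,14\}$, then the Shannon entropies satisfy
\begin{equation} \label{eq:entropy}
H(X+X')-H(X-X')=\frac1{64}\log\frac{3^{24}}{2^{18}\,7^7}>0 .
\end{equation}

\begin{proposition} \label{prop:lower}
Let $\theta<\tau<1$. There are $c,K>0$ such that if $k\ge K$ and $n\ge Kk^2$, then at least $c^kk^k(n/k^2)^{(1-\tau)k}$ of the $k$-element sets $A\subseteq[0,n]$ satisfy $\abs{A+A}\ge\lambda\abs{A-A}+ck^2$.
\end{proposition}

\begin{proof}
Let $\eps>0$ be small, and use \eqref{eq:entropy} to choose $H(X-X')<\alpha<\beta<H(X+X')$. Let $W=\sum_{i=0}^{N-1}29^iX_i$, where the $X_i$ are independent copies of $X$, and let $W'$ be an independent copy of $W$. The number $W+W'$ is less than $29^N$ and determines every $X_i+X_i'$. Similarly $W-W'$ determines every $X_i-X_i'$. Put
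\[
E=\{d:\PP(W-W'=d)\ge e^{-\alpha N}\},\qquad F=\{s:\PP(W+W'=s)\le e^{-\beta N}\},
\]
so that $\abs E\le e^{\alpha N}$. By the law of large numbers, we can fix $N$ so that
\[
\PP(W-W'\notin E)\le\eps,\qquad\PP(W+W'\notin F)\le\eps,\qquad e^{(\alpha-\beta)N}\le\eps^2 .
\]

Take $K$ large, and let $h=\floor{\tau k}$ and $\ell=\lceil ke^{-\beta N}/\eps\rceil$. For $1\le i\le h$ put $a_i=W_i+29^NT_i$, where $W_i$ is a copy of $W$ and $T_i$ is uniform on $[(i-1)\ell,i\ell-1]$, all independent. Then $0\le a_1<\dots<a_h\le n/2$. Independently, let $a_{h+1},\dots,a_k$ be uniformly random distinct integers with $n/2<a_i\le n$. Let $A=\{a_1,\dots,a_k\}$.

Fix $i\ne j$. We bound the probability that $a_i+a_j=a_u+a_v$ for some other pair $u\ne v$. The four indices must be distinct. If one of them exceeds $h$, the equation has probability at most $3/n$, so these cases contribute at most $3k^2/n\le\eps$. Otherwise $W_i+W_j=W_u+W_v$ and $T_i+T_j=T_u+T_v$. The second equation forces $\abs{i+j-u-v}\le1$, which leaves at most $3k$ pairs $\{u,v\}$. Separating out the event $W_i+W_j\notin F$, we see that these cases contribute at most $\eps+3ke^{-\beta N}/\ell\le4\eps$. By Markov's inequality, with probability at least $3/4$,
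\[
\abs{A+A}\ge(1-20\eps)\binom k2 .
\]
Also, with probability at least $3/4$, at most $4\eps k^2$ ordered pairs of distinct $i,j\le h$ have $W_i-W_j\notin E$. The other such pairs give at most $2h\ell\abs E\le4\eps k^2$ differences. In that case
\[
\abs{A-A}\le k^2-h^2+8\eps k^2+1 .
\]
Since $\lambda(1-\tau^2)<1/2$, for small $\eps$ and $c$ the required inequality holds with probability at least $1/2$. No single set has probability greater than $\ell^{-h}\binom{\lceil n/2\rceil}{k-h}^{-1}$. So the number of suitable sets is at least
\[
\frac12\,\ell^h\left(\frac n{2k}\right)^{k-h}\ge e^{-O(k)}k^k(n/k^2)^{k-h}. \qedhere
\]
\end{proof}

\subsection{Subsets of an interval}

Given $\eps>0$, take $\delta$ from Proposition \ref{prop:key} and put $\eta=\delta/8$. Call a $\lambda$-dominant set \emph{$\eps$-typical} if it satisfies \eqref{eq:typical}. For large $k$, any other $\lambda$-dominant set either has $f(A)<(1-\theta-\delta)k$, or is nearly symmetric with $\lambda=1$. Proposition \ref{prop:count} and Lemma \ref{lem:nearsymcount} now give the following.

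\begin{proposition} \label{prop:upper}
Let $k$ be large and $n\ge k^2$. Among the $\lambda$-dominant $k$-element subsets of $[0,n]$, the numbers of those that are and that are not $\eps$-typical are at most
\[
e^{O(k)}k^k(n/k^2)^{(1-\theta+2\eps)k}\qquad\text{and}\qquad e^{O(k)}k^k(n/k^2)^{(1-\theta-\delta/2)k},
\]
respectively. If $n\le k^4$, the same bounds hold for the numbers of sketches modulo $n$ of $k$-element sets of integers of these two kinds. The implied constants depend only on $\lambda$ and $\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(a), for general $\lambda$]
Since $n/k^2\to\infty$, any factor $e^{O(k)}$ is $(n/k^2)^{o(k)}$. Letting $\tau\to\theta$ in Proposition \ref{prop:lower} and $\eps\to0$ in Proposition \ref{prop:upper}, we find that the number of sets in question is
\begin{equation} \label{eq:number}
k^k(n/k^2)^{(1-\theta+o(1))k}.
\end{equation}
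Now divide by $\binom{n+1}k=e^{O(k)}k^k(n/k^2)^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transition}]
A symmetric set is given by its center and its lower half, so there are $k^{((\gamma-1)/2+o(1))k}$ of them. By \eqref{eq:number}, there are $k^{(1+(\gamma-2)(1-1/\sqrt2)+o(1))k}$ other sets with $\abs{A+A}\ge\abs{A-A}$. The first exponent is smaller for $\gamma<3+\sqrt2$ and larger for $\gamma>3+\sqrt2$.
\end{proof}

\subsection{Dimension and isomorphism classes} \label{sec:classes}

\begin{proof}[Proof of Theorem \ref{thm:dim}, for general $\lambda$]
The upper bound follows from Corollary \ref{cor:dim}, Proposition \ref{prop:key} and Lemma \ref{lem:nearsym}. For the lower bound, fix $\tau\in(\theta,1)$ and a large $k$, and let $n\to\infty$ in Proposition \ref{prop:lower}. There are finitely many isomorphism classes of $k$-element sets, and a class of dimension $d$ has at most $(n+1)^{d+1}$ members inside $[0,n]$. So some set with $\abs{A+A}>\lambda\abs{A-A}$ has $\dim A+1\ge(1-\tau)k$.
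\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}, for general $\lambda$]
For the upper bound we use a random dilation, as in Ruzsa's modelling lemma (see \cite{TV}). Let $n=\lceil k^3\log k\rceil$, and let $A$ be any set of $k$ integers. Choose a real number $\xi$ uniformly between $0$ and $1$, and set $\phi(x)=\floor{n\xi x}\bmod n$. Every quadruple satisfies
\begin{equation} \label{eq:approx}
\phi(x)+\phi(y)-\phi(z)-\phi(w)\in\{-1,0,1\}.
\end{equation}
Call $(x,y,z,w)\in A^4$ \emph{spurious} if it satisfies \eqref{eq:approx} but $x+y\ne z+w$. This requires $\xi(x+y-z-w)$ to be within $3/n$ of an integer, which has probability $6/n$. Also, $\phi$ is injective with probability at least $1-k^2/n$. So $A$ has a sketch with at most $12k/\log k$ spurious tuples.

This sketch and the images of the spurious tuples determine the isomorphism class of $A$. For a given sketch there are at most $(k^4+1)^{12k/\log k}=e^{O(k)}$ lists of such images. By Proposition \ref{prop:upper}, there are at most $k^{(2-\theta+2\eps+o(1))k}$ classes of $\eps$-typical sets, and at most
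\begin{equation} \label{eq:atypicalclasses}
k^{(2-\theta-\delta/2+o(1))k}
\end{equation}
classes of other $\lambda$-dominant sets. In the same way, Lemma \ref{lem:nearsymcount}(a) shows that there are at most $k^{(1.27+o(1))k}$ classes of symmetric sets. This justifies the remark after Theorem \ref{thm:classes}.

For the lower bound, let $r=\floor{k/\log k}$, $n=r^3-1$, and $Z=\{-i,\ ir,\ ir^2:0\le i<r\}$. Then $[0,n]\subseteq Z+Z-Z$. Apply Proposition \ref{prop:lower} with $k-3r$ in place of $k$. Add $Z$ to each resulting set, and pad it with elements of $[0,n]$ to size $k$. This creates only $o(k^2)$ new differences, so the new set $A$ has $\abs{A+A}>\lambda\abs{A-A}$. Each $A$ arises at most $2^k$ times, so we obtain $k^{(2-\tau-o(1))k}$ subsets of $[-r,n]$. A Freiman homomorphism on such an $A$ is determined by its values on $Z$. Hence each class contains at most $(n+r+1)^{3r}=e^{O(k)}$ of these sets. Now let $\tau\to\theta$.
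\end{proof}

\section{Structure of a random sparse MSTD set} \label{sec:structure}

In an $\eps$-typical set, the one-element free components already produce nearly all the differences that dominance allows. This leaves almost none for the other elements.

\begin{proof}[Proof of Theorem \ref{thm:structure}, for general $\lambda$]
Let $\eps'>0$ be small in terms of $\eps$ and $\lambda$. By Proposition \ref{prop:upper} and \eqref{eq:number}, all but an $o(1)$ fraction of the subsets under consideration are $\eps'$-typical. By \eqref{eq:atypicalclasses} and the lower bound in Section \ref{sec:classes}, the same is true of the classes.

Let $A$ be $\eps'$-typical. Let $D$ be the union of its one-element free components, and let $C=A\setminus D$. Then $\abs C$ is within $\eps'k$ of $\theta k$. Suppose that $x\in D$, $y\in A\setminus\{x\}$, and $x-y=x'-y'$ with $x'\ne x$. As $x$ lies on no edge, the quadruple $(x,y',y,x')$ is rare. So for each $x\in D$, all but $\eta k+1$ elements $y\in A$ have $r_-(x-y)=r_-(y-x)=1$. These uniquely represented differences are not in $C-C$. Since $\eta\le\eps'$,
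\[
\abs{A-A}\ge\abs{C-C}+k^2-\abs C^2-O(\eps'k^2)=\abs{C-C}+\frac{k^2}{2\lambda}-O(\eps'k^2).
\]
On the other hand, $\lambda\abs{A-A}\le\abs{A+A}\le\binom{k+1}2$. Hence $\abs{C-C}=O(\eps'k^2)$ and $\abs{A+A}\ge k^2/2-O_\lambda(\eps'k^2)$. This proves (a) and (b).

For (c), fix $\mu\ge1$ with $1-\theta_\mu<\eps/4$. The bound on $\abs{A+A}$ implies $\abs{C+C}\ge\abs C^2/2-O_\lambda(\eps'k^2)$, so $C$ is $\mu$-dominant if $\eps'$ is small enough. Let $h=\abs C\ge(\theta-\eps')k$. By \eqref{eq:number}, applied with $\mu$ and $h$, there are at most $k^h(n/k^2)^{\eps k/4}$ choices for $C$. There are at most $e^{O(k)}(n/k)^{k-h}(k^2/n)^{\eps k}$ choices for $D\in\mathcal F$. Summing over $h$, the number of $\eps'$-typical sets with $D\in\mathcal F$ is at most
\[
e^{O(k)}k^k(n/k^2)^{(1-\theta+\eps'-3\eps/4)k}.
\]
This is negligible compared with \eqref{eq:number}.
\end{proof}

\section{Extension to denser sets} \label{sec:dense}

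In this section we prove Theorem \ref{thm:main}(b). Put $p=k/(n+1)$ and $t=p^2n$, so that $p\to0$ and $t$ is bounded away from $0$. Let $M_\pm=2n+1-\abs{A\pm A}$ be the numbers of missing sums and differences. Here the fringe picture of \cite{MO,Zhao} takes over. The fringe has length of order $p^{-2}$ and holds on the order of $1/p$ elements, so changing its behavior should cost $e^{-\Theta(1/p)}$.

We pass between two models in the usual way. If a binomial distribution has integer mean $k$, then $k$ is a median. So an increasing or decreasing event is at most twice as likely for a uniform $k$-element subset of a set $I$ as it is when each element of $I$ is kept independently with probability $k/\abs I$.

\subsection{The upper bound}

Let $\mu_+=4(1-e^{-t/2})$ and $\mu_-=2(1-e^{-t})$. These are the typical values of $p^2M_\pm$ found in \cite{HM}. Their difference $2(1-e^{-t/2})^2$ is bounded away from $0$, while an MSTD set has $M_+<M_-$. So the upper bound follows from the next lemma.

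\begin{lemma}
Fix $\eps>0$, and keep each element of $[0,n]$ independently with probability $p$. Then the events $p^2M_-\ge\mu_-+\eps$ and $p^2M_+\le\mu_+-\eps$ both have probability $e^{-\Omega(1/p)}$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be a small constant and $j=\floor{\delta/p}$. For a $j$-element set $J\subseteq[1,n]$, the expected number of pairs $\{x,x+d\}\subseteq A$ with $d\in J$ is $\nu=p^2\sum_{d\in J}(n+1-d)$. Each possible pair meets at most $4j$ others. By Janson's inequality \cite[Ch.~8]{AS}, $J$ misses $A-A$ with probability at most $e^{-(1-2jp)\nu}$. So the number $Y$ of missing positive differences satisfies
\[
\EE\,[Y(Y-1)\cdots(Y-j+1)]\le\Bigl(\sum_{i=1}^ne^{-(1-2\delta)p^2i}\Bigr)^j\le\left(\frac{1-e^{-t}}{(1-2\delta)p^2}\right)^j .
\]
If $p^2M_-\ge\mu_-+\eps$, then $p^2(Y-j)\ge(1+\eps/3)(1-e^{-t})$, since $M_-\le2Y+1$. By Markov's inequality this has probability at most $((1-2\delta)(1+\eps/3))^{-j}=e^{-\Omega(1/p)}$.

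For the sums, let $T$ be a large constant and $\ell=\min(n,\floor{T/p^2})$. Let $M'\le M_+$ count the missing sums in $[0,\ell-1]\cup[2n-\ell+1,2n]$. It depends only on $A\cap F$, where $F=[0,\ell-1]\cup[n-\ell+1,n]$. A sum at distance $u<\ell$ from $\{0,2n\}$ is missing with probability $(1+o(1))e^{-p^2u/2}$. So $p^2\EE M'\ge\mu_+-\eps/3$ for large $T$. As $p^2M'\le2T$, the event $\mathcal G=\{p^2M'\ge\mu_+-2\eps/3\}$ has probability at least $\eps/(6T)$.

Talagrand's inequality \cite[Ch.~7]{AS} says that the convex distance from $A$ to $\mathcal G$ exceeds $v$ with probability at most $e^{-v^2/4}/\PP(\mathcal G)$. Take $v=\delta/\sqrt p$, with $\delta$ small in terms of $\eps$ and $T$, and put $h=4T/p$. Outside an event of probability $e^{-\Omega(1/p)}$, the convex distance is at most $v$ and $\abs{A\cap F}\le h$. Putting equal weights on $A\cap F$, we then find $A'\in\mathcal G$ with $\abs{(A\cap F)\setminus A'}\le v\sqrt h$. Each of these elements takes part in at most $h$ sums within $A\cap F$. Therefore
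\[
p^2M'(A)\ge p^2M'(A')-p^2vh^{3/2}\ge\mu_+-2\eps/3-\delta(4T)^{3/2}>\mu_+-\eps . \qedhere
\]
\end{proof}

\subsection{The lower bound}

We use the known example $R=\{0,1,2,4,5,9\}\subseteq\ZZ/12\ZZ$ (see, e.g., \cite{ALM}), which has $R+R=\ZZ/12\ZZ$ and $6\notin R-R$.

First suppose that $k^2\ge6000n$. Then $\ell=\floor{1300/p^2}\le n/4$. Obtain $I$ from $[0,n]$ by deleting the elements of $[0,\ell]\cup[n-\ell,n]$ whose residues are not in $R$. A uniform $k$-element subset of $[0,n]$ lies in $I$ with probability $e^{-O(k\ell/n)}=e^{-O(1/p)}$. If it does, then it misses every difference $d\equiv6\pmod{12}$ with $\abs d\ge n-\ell$. So $M_-\ge2\floor{\ell/12}>200/p^2$.

An element of $[0,2n]$ at distance $u$ from $\{0,2n\}$ is the sum of at least $u/24-1$ disjoint pairs from $I$. If each element of $I$ is kept with probability $k/\abs I\ge p$, then
\[
\EE M_+\le2\sum_{u\ge0}e^{-p^2(u/24-1)}\le50/p^2,
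\]
and so $\PP(M_+\ge200/p^2)\le1/4$. Hence at least half of the $k$-element subsets of $I$ are MSTD, and $\rho_{n,k}\ge e^{-O(n/k)}$.

If $k^2<6000n$, then $k=\Theta(\sqrt n)$. Put $n'=\floor{k^2/6000}$. A uniform $k$-element subset of $[0,n]$ lies in $[0,n']$ with probability $e^{-O(k)}$. So $\rho_{n,k}\ge e^{-O(k)}\rho_{n',k}\ge e^{-O(n/k)}$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Conclusion and discussion} \label{sec:conclusion}

A dense set can become MSTD by adjusting its fringe. When $k=o(\sqrt n)$ there is no fringe to adjust, and the cheapest way is to suppress nearly all the differences within a $1/\sqrt2$ fraction of the set. Slightly perturbed symmetric sets, the classical source of examples, form a negligible minority, both among sparse subsets of an interval and among isomorphism classes.

Several questions remain open.
\begin{enumerate}
\item When $k/\sqrt n\to\infty$ and $k=o(n)$, does $(k/n)\log\rho_{n,k}$ converge? If so, is the best fringe periodic?
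\item What is the order of the error term in Theorem \ref{thm:dim}? Our proof is by compactness and gives no rate.
\item How small is $\abs{C-C}$ for the core of a typical MSTD set? Is a bounded sample from the dust asymptotically uniform in total variation?
\item What is the probability that $\abs{A+A}\ge\lambda\abs{A-A}$ when $1/2<\lambda<1$? Here symmetric pairs compete with cores, and Corollary \ref{cor:transition} suggests that the answer changes form at $n=k^{3+\sqrt2}$.
\end{enumerate}

\end{document}
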